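# Polynomial-time minimax rates for sparse principal subspace estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a $d$-dimensional, $k$-sparse principal subspace can be estimated in polynomial time from $n$ observations in $\mathbb R^p$ with arbitrary covariance and effective noise variance $\sigma^2$. We determine the rate up to logarithmic factors for both notions of subspace sparsity. For row sparse subspaces it is the minimax rate when $n\gtrsim\sigma^2k^2$, and $\min(d,\sigma^2k^2/n)$ otherwise. The latter can be polynomially slower than under a spiked covariance. For column sparse subspaces it is $\sigma^2dk^2/n$. This is a factor $k$ worse than exhaustive search, and the gap does not close as $n$ grows. A single estimator with no tuning parameter attains all of these rates. The lower bounds hold for Gaussian data under planted clique hypotheses. They are tight when $n,p\ge k^{2+\delta}$ in the row sparse case and $d\ge k^{3+\delta}$ in the column sparse case.

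## 1. Introduction

Principal components analysis reduces dimension by projecting onto the span of the leading eigenvectors of the covariance matrix. When variables outnumber observations, this subspace can be estimated only under structural assumptions. Vu and Lei (2013) introduced two such assumptions, row sparsity and column sparsity, and bounded the minimax error under each. Their analysis does not require the spiked covariance model, which excludes standardized variables.

Their estimators, however, solve intractable optimization problems and must be told the sparsity. Their paper ends with two questions. What can be achieved efficiently? Can one adapt to both the sparsity and the noise level outside the spiked model?

Partial answers are known. In the spiked model, Ma (2013) and Cai, Ma and Wu (2013) gave efficient adaptive procedures based on the diagonal thresholding of Johnstone and Lu (2009). For general covariance matrices, the convex relaxation of Vu, Cho, Lei and Rohe (2013) has squared error of order $k^2\log p/n$ in the row sparse case. Wang, Lu and Liu (2014) refined it to the minimax rate for large $n$, using tuning parameters that depend on unknown quantities. Kumar, Sarkar, Tian and Zhang (2026) showed that standard combinatorial methods fail outside the spiked model and gave a fast replacement for the leading eigenvector.

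On the negative side, the planted clique hypothesis implies that an efficient estimator of *one* eigenvector needs about $\sigma^2k^2$ observations [Berthet and Rigollet (2013), Wang, Berthet and Samworth (2016), Gao, Ma and Zhou (2017), Brennan and Bresler (2019)]. This says only that the error exceeds a constant. For a subspace the error ranges up to $d$, and to our knowledge its best polynomial-time rate has not been identified under either notion of sparsity.

In this paper we find these rates for exact sparsity. There are three main conclusions.

*Leaving the spiked model has a computational price.* Ignoring logarithms, the number of observations needed to estimate a row sparse subspace with squared error $o(d)$ is as follows.

| Estimator | Covariance | Sample size |
|---|---|---|
| unrestricted | spiked or general | $\sigma^2k$ |
| polynomial time | spiked | at most $\sigma^2(k+k^2/d^2)$ |
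| polynomial time | general | $\sigma^2k^2/d$ |

When $d=\sqrt k$, the spiked model has no computational gap, while the general model has a gap of $\sqrt k$. Thus no efficient method can recover what diagonal thresholding provides in the spiked model. The lower bound in the last row is proved for weak signals, $\sigma^2\ge dk^{\delta}$.

*Under column sparsity the gap never closes.* For a single eigenvector, efficient estimators become rate optimal once $n\gtrsim\sigma^2k^2$. For column sparse subspaces of large dimension, they lose a factor $k$ at every polynomial sample size.

*Adaptation is free.* One polynomial-time estimator, given only the data and $d$, attains all the upper bounds. In particular, it attains the row sparse minimax rate up to a constant when $n\gtrsim\sigma^2k^2\log p$, for arbitrary covariance and sub-Gaussian data.

Our reductions begin with the Gaussianization of Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). The use of sign patterns indexed by the parts of a planted clique follows Brennan and Bresler (2020). The new constructions hide many principal directions on one set of variables, and hide the sparse basis of a subspace that is itself easy to locate. Our estimator uses the sum-of-squares encoding of sparsity found in Ma and Wigderson (2015) and d'Orsi, Kothari, Novikov and Steurer (2020), together with the curvature lemma of Vu and Lei.

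Section 2 defines the problem and the estimator. Section 3 states the results, Section 4 outlines the proofs and Section 5 lists what remains open. Full proofs are in Appendices A–C.

## 2. Subspace estimation

Let $X_1,\dots,X_n\in\mathbb R^p$ be i.i.d. with mean zero and covariance $\Sigma$, whose eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$. An unknown mean can be removed by differencing pairs of observations. Assume that
$$g:=\lambda_d-\lambda_{d+1}>0 .$$
Let $\mathcal S$ be the span of the leading $d$ eigenvectors, $V$ an orthonormal basis of $\mathcal S$, $\Pi=VV^T$ and $\Pi^\perp=I-\Pi$. The loss of an estimate $\hat{\mathcal S}$ with projector $\hat\Pi$ is
$$L(\hat{\mathcal S})=\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2=\tfrac12\|\hat\Pi-\Pi\|_F^2 .$$

For a matrix $A$, we write $\|A\|_0$ for the number of nonzero entries, $\|A\|_\infty$ for the largest absolute entry and $\|A\|_{2,\infty}$ for the largest row norm. The operator and nuclear norms are $\|A\|_{\rm op}$ and $\|A\|_*$. The letters $c,C$ denote positive constants that may change between occurrences.

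### 2.1. Parameter space

We assume $X_i=\Sigma^{1/2}Z_i$, where $Z_i$ has identity covariance and $\|\langle Z_i,b\rangle\|_{\psi_2}\le2$ for all unit vectors $b$. The *effective noise variance* is
$$\sigma_d^2=\lambda_1\lambda_{d+1}/g^2 .$$
The subspace is *$k$-row sparse* if $V$ has at most $k$ nonzero rows. It is *$k$-column sparse* if some orthonormal basis consists of $k$-sparse vectors. These are the cases $q=0$, $R_0=k$ of Vu and Lei.

Let $\mathcal G(\sigma^2,k)$ and $\mathcal G^*(\sigma^2,k)$ be the classes of Gaussian laws with $\sigma_d^2\le\sigma^2$ whose principal subspaces are $k$-row sparse and $k$-column sparse, respectively.

### 2.2. Computation

Algorithms may be randomized and may receive the problem parameters as advice. As is customary, we ignore rounding in arithmetic, Gaussian sampling, matrix factorizations and semidefinite programming. Ma and Wu (2015) discuss discretization. A sequence of problems is *polynomial* if $k\to\infty$ and $n,p\le k^{O(1)}$.

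**Hypothesis 1** (Planted clique). *Fix $\delta>0$ and a sequence $(N,\kappa)$ with $N\to\infty$ and $N^\delta\le\kappa\le N^{1/2-\delta}$. Consider testing $G(N,1/2)$ against the same graph with a uniformly placed $\kappa$-clique. No polynomial-time test has error probabilities summing to at most $1/3$ along the whole sequence.*

**Hypothesis 2** (Partite planted clique). *The same holds when the vertices are divided into $\kappa$ known parts of equal size, and the clique consists of one uniformly chosen vertex from each part.*

The partite form is taken from Brennan and Bresler (2020). We use it only for column sparsity.

### 2.3. The estimator

Let $H$ be a symmetric matrix of variables. Every rank-$d$ projector satisfies
$$H^2=H,\qquad \operatorname{tr}H=d. \tag{2.1}$$
We supplement (2.1) with one of two systems, which limit the nonzero rows or the nonzero entries:
$$(\mathrm R_j):\quad z_i^2=z_i,\quad z_iH_{il}=H_{il},\quad \textstyle\sum_iz_i=j\qquad(d\le j\le p),$$
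$$(\mathrm E_j):\quad z_{il}^2=z_{il},\quad z_{il}H_{il}=H_{il},\quad \textstyle\sum_{i,l}z_{il}=j\qquad(d\le j\le p^2).$$

A *pseudo-expectation* for a system is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most four with three properties:

- $\tilde{\mathbb E}1=1$.
- $\tilde{\mathbb E}q^2\ge0$ whenever $\deg q\le2$.
- $\tilde{\mathbb E}[qf]=0$ for each constraint $f=0$ and each $q$ with $\deg(qf)\le4$.

Optimizing over these functionals is a semidefinite program of size polynomial in $p$.

Split the sample into halves with second-moment matrices $S$ and $S'$, and proceed as follows.

1. For each system, maximize $\langle S,\tilde{\mathbb E}H\rangle$ over pseudo-expectations. Keep the resulting matrix $\tilde{\mathbb E}H$ as a candidate.
2. Let $\hat H$ be a candidate that maximizes $\langle S',\cdot\rangle$.
3. Let $\hat{\mathcal S}$ be the span of the leading $d$ eigenvectors of $\hat H$.

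The procedure takes polynomial time, and its only input besides the data is $d$.

## 3. Main results

### 3.1. Row sparse lower bound

**Theorem 3.1** (Row sparse lower bound). *Assume Hypothesis 1 and fix $\delta>0$. Consider a polynomial sequence with*
$$2d\le k,\qquad \min(n,p)\ge k^{2+\delta},\qquad \sigma^2k^2\ge Cn\log^2k .$$
*Every polynomial-time estimator $\tilde{\mathcal S}$ satisfies, for all large $k$,*
$$\sup_{\mathcal G(\sigma^2,k)}\mathbb P\left[L(\tilde{\mathcal S})\ge c\min\Big\{d,\ \frac{\sigma^2k^2}{n\log^2k}\Big\}\right]\ge\frac14 .$$

The covariance matrices in the proof are well conditioned. All their eigenvalues lie in $[1/3,3]$.

### 3.2. Row sparse upper bound

**Theorem 3.2** (Adaptive upper bound). *For each $A\ge1$ there is a constant $C$ with the following property. Let $\hat{\mathcal S}$ be the estimator of Section 2.3, and suppose $n\ge C(1+\sigma_d^2)(d+\log p)$. With probability at least $1-p^{-A}$, both statements below hold.*

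*(a) For any $\Sigma$,*
$$L(\hat{\mathcal S})\le C\,\|\Pi\|_0\,\frac{\sigma_d^2\log p}{n}.$$

*(b) If $\mathcal S$ is $k$-row sparse and $n\ge C(\lambda_{d+1}/g)^2k^2\log p$, then*
$$L(\hat{\mathcal S})\le C\,k\,\frac{\sigma_d^2(d+\log p)}{n}.$$

Part (b) is the minimax rate of Vu and Lei (2013, Theorems 3.1 and 3.4). Its sample size condition follows from $n\ge C\sigma_d^2k^2\log p$, because $\lambda_{d+1}/g\le\sigma_d$. No restriction is placed on $\lambda_1/\lambda_{d+1}$.

A $k$-row sparse subspace has $\|\Pi\|_0\le k^2$, and $L\le d$ always. Therefore, when $n,p\ge k^{2+\delta}$ and $d\le k/2$, the polynomial-time minimax rate is, up to logarithmic factors,
$$\begin{cases}\sigma^2kd/n, & n\gtrsim\sigma^2k^2,\\[2pt] \min(d,\ \sigma^2k^2/n), & n\lesssim\sigma^2k^2.\end{cases}$$
The $k^2$ rate of the relaxation of Vu, Cho, Lei and Rohe is thus the best possible for efficient estimators in the second regime.

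### 3.3. Comparison with the spiked model

The following bound for diagonal thresholding is routine. We include it to make the comparison explicit.

**Proposition 3.1.** *Suppose $\Sigma=I+V\Lambda V^T$ with $\lambda_1\le3$, the subspace is $k$-row sparse, and $n\ge C(k+\log p)$. There is a polynomial-time estimator whose loss, with probability at least $1-p^{-A}$, is at most*
$$C\left\{\sigma_dk\sqrt{\frac{\log p}{n}}+\frac{\sigma_d^2\,d\,(k+\log p)}{n}\right\}.$$

The first term is essentially the square root of the rate $\sigma^2k^2/n$ in Theorem 3.1. For example, take $d=\sqrt k$, $\sigma^2=k$, $n=k^{9/4}$ and $p=k^3$. The spiked model then permits efficient estimation with loss $O(k^{3/8}\sqrt{\log k})=o(d)$. In the general model, every efficient estimator incurs loss $cd$ with probability at least $1/4$ for some law.

### 3.4. Column sparse lower bound

**Theorem 3.3** (Column sparse lower bound). *Assume Hypothesis 2 and fix $\delta>0$. Consider a polynomial sequence and integers $a$ with $\log^2k\le a\le k/2$ such that*
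$$d\ge a(ak)^{1+\delta},\qquad p\ge d^3,\qquad n\ge\max(d,\ \sigma^2ak).$$
*Every polynomial-time estimator $\tilde{\mathcal S}$ satisfies, for all large $k$,*
$$\sup_{\mathcal G^*(\sigma^2,k)}\mathbb P\left[L(\tilde{\mathcal S})\ge c\,\frac{\sigma^2\,d\,k\,a}{n\log d}\right]\ge\frac14 .$$
*If also $n/(\sigma^2dk^4)\to\infty$, the supremum may be restricted to spiked covariance matrices $I+V\Lambda V^T$.*

When $d\ge k^{3+\delta}$ we may take $a=\lfloor k/2\rfloor$, and the bound is of order $\sigma^2dk^2/(n\log d)$. Here $n$ may be any power of $k$ beyond the stated minimum, however large.

### 3.5. Column sparse upper bound

A $k$-column sparse subspace has $\|\Pi\|_0\le dk^2$, so Theorem 3.2(a) gives the following.

**Corollary 3.1.** *Under the assumptions of Theorem 3.2, if $\mathcal S$ is $k$-column sparse, then $L(\hat{\mathcal S})\le C\sigma_d^2dk^2\log p/n$ with probability at least $1-p^{-A}$.*

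This matches Theorem 3.3 up to logarithms when $d\ge k^{3+\delta}$. To see that the obstruction is computational, we record a standard covering bound. Cai, Li and Ma (2021) give related entropy bounds in the spiked model.

**Proposition 3.2.** *Suppose the data are Gaussian, $\mathcal S$ is $k$-column sparse, $\lambda_1\le ng$ and $n\ge C(1+\sigma_d^2)dk\log(pn)$. With probability at least $1-p^{-A}$, exhaustive search has loss at most*
$$C\{\sigma_d^2\,dk\log(pn)/n+n^{-3}\}.$$

The distributions used to prove Theorem 3.3 satisfy $\lambda_1\le ng$. Efficient estimators therefore lose a factor $a$, up to logarithms. This is a power of $k$ as soon as $d\ge k^{1+\epsilon}$ for some fixed $\epsilon>0$.

## 4. Sketch of proofs

### 4.1. The lower bounds

A planted clique can be converted into a Gaussian matrix whose mean is any chosen pattern of small entries, restricted to the hidden rows and columns. We use this matrix as the coefficient matrix of a regression of one group of variables on another.

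For row sparsity, the pattern is a random matrix of rank $r$. The hidden $k\times k$ block then has $r$ singular values of order $k/\sqrt r$. This creates $r$ principal directions on the same $k$ variables, with eigengap of order $k/\sqrt{nr}$. Equating the gap with $1/\sigma$ gives $r\asymp\sigma^2k^2/n$. The signal lies in the correlations, so the variances do not reveal it.

For column sparsity, the principal subspace is a small perturbation of a known coordinate subspace. What is hidden is the sparse basis in which the perturbation is sparse. Each basis vector has $O(k)$ parameters, but it alters $ak$ entries of $\Pi$, each by about the noise level. The perturbation shrinks as $n$ grows, so the construction works at all large sample sizes.

### 4.2. The upper bound

Let $t=\operatorname{tr}(\Pi^\perp H)$. Curvature makes the population objective fall by at least $gt$. The noise consists of a cross term of order $\sqrt t$ and a quadratic term of order $t$.

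The cross term is linear in $H$, and the relaxation controls it at the minimax rate. The quadratic term is controlled only up to $k\lambda_{d+1}\sqrt{\log p/n}\cdot t$, but curvature absorbs it once $n$ exceeds the computational threshold. The argument bounds the excess population objective. Held-out data can estimate that quantity without knowledge of $g$, which gives adaptation.

## 5. Discussion

For exact sparsity and in the stated ranges, these results answer both questions of Vu and Lei. Several cases remain open.

- Theorem 3.1 requires $n\ge k^{2+\delta}$. We do not know whether its rate holds for bounded $\sigma$, where the relevant sample sizes are smaller.
- Our column sparse bounds do not match when $d\le k^3$.
- We have not treated $\ell_q$ sparsity with $q>0$.
- The degree-four programs are polynomial in size but too large for routine use. A practical algorithm with the guarantees of Theorem 3.2 would be valuable.

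## Appendix A. Lower bound proofs

### A.1. Three lemmas

Encode edges as $+1$ and nonedges as $-1$. The first lemma is a version of the usual rejection kernel.

**Lemma A.1** (Gaussianization). *There is $c_0>0$ such that, for large $N$ and $|\mu|\le c_0/\sqrt{\log N}$, an efficient randomized map sends $+1$ to $\mathcal N(\mu,1)$ and a uniform sign to $\mathcal N(0,1)$. Each holds up to total variation $N^{-10}$.*

*Proof.* Let $\varphi$ be the standard normal density and
$$h(x)=\min\{e^{\mu x-\mu^2/2}-1,\ 1\}\in[-1,1].$$
Given a sign $b$, draw $x\sim\varphi$ and accept it with probability $(1+bh(x))/2$. Repeat until a draw is accepted.

Put $\eta=-\int h\varphi$. It is nonnegative, and is at most the $\mathcal N(\mu,1)$ probability that $e^{\mu x-\mu^2/2}>2$. Hence $\eta\le N^{-11}$ if $c_0$ is small.

The output has density $\varphi(1+bh)/(1-b\eta)$. For $b=1$ this is within $O(\eta)$ of $\mathcal N(\mu,1)$. Its average over $b$ is within $O(\eta)$ of $\varphi$. Stopping after $\lceil20\log N\rceil$ draws adds an error of at most $N^{-11}$. ∎

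**Lemma A.2** (Regression embedding). *Let $Y=M+Z$ be an $m_1\times m_2$ matrix, where $M$ is fixed and $Z$ has i.i.d. standard normal entries. If $n\ge m_1$, one can efficiently generate from $Y$, up to total variation $e^{-n/2}$, $n$ i.i.d. pairs $(\xi,\zeta)$ with*
$$\xi\sim\mathcal N(0,I_{m_1}),\qquad \zeta\mid\xi\sim\mathcal N(B^T\xi,\ I_{m_2}),\qquad B=\frac{M}{3\sqrt n}.$$

*Proof.* Draw standard Gaussian matrices $G\in\mathbb R^{n\times m_1}$ and $Z'\in\mathbb R^{n\times m_2}$. With probability at least $1-e^{-n/2}$ we have $\|G\|_{\rm op}\le3\sqrt n$. On this event, output the rows of
$$\left(G,\ \ \frac{GY}{3\sqrt n}+\Big(I-\frac{GG^T}{9n}\Big)^{1/2}Z'\right).$$
Given $G$, the second block is $GB$ plus i.i.d. standard normal noise. ∎

**Lemma A.3** (Decoding). *Let $P$ be a matrix supported on $I\times J$. Suppose its rows in $I$ have norm at least $\alpha$ and its columns in $J$ have norm at least $\gamma$. Suppose also that*
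$$\|\hat P-P\|_F^2\le\tfrac1{40}\min(\alpha^2|I|,\ \gamma^2|J|).$$
*Let $\hat I$ index the rows of $\hat P$ with norm at least $\alpha/2$, and $\hat J$ the columns with norm at least $\gamma/2$. Then $|\hat I|\ge0.9|I|$ and $|\hat J|\ge0.9|J|$, and at least a fraction $0.81$ of $\hat I\times\hat J$ lies in $I\times J$.*

*Proof.* Each row in $\hat I\triangle I$ contributes at least $\alpha^2/4$ to the squared error. Hence $|\hat I\triangle I|\le|I|/10$, and likewise $|\hat J\triangle J|\le|J|/10$. The claims follow. ∎

Both reductions end with the same test. Given thresholds $\ell_1,\ell_2$, it declares a clique if $|\hat I|\ge\ell_1$, $|\hat J|\ge\ell_2$ and the edge density of $\hat I\times\hat J$ is at least $3/4$.

Under the null, averaging shows that such a pair contains a pair of sizes $\lceil\ell_1\rceil,\lceil\ell_2\rceil$ with density at least $3/4$. By Hoeffding's inequality and a union bound, the type I error is at most
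$$N^{\ell_1+\ell_2+2}e^{-\ell_1\ell_2/8}. \tag{A.1}$$
This tends to zero if $\min(\ell_1,\ell_2)/\log N\to\infty$.

### A.2. Proof of Theorem 3.1

We may take $\delta\le1$. Suppose the conclusion fails for infinitely many $k$, and pass to that subsequence. Set
$$\kappa=\lfloor k/2\rfloor,\qquad m=\lfloor k^{2+\delta}/4\rfloor,\qquad N=2m,\qquad \mu=\frac{c_0}{4\log N}.$$
The pair $(N,\kappa)$ is covered by Hypothesis 1. For a small constant $c_1$, let
$$r=\min\Big\{d,\ \lfloor c_1\kappa\rfloor,\ \Big\lfloor \frac{c_1\sigma^2k^2}{n\log^2k}\Big\rfloor\Big\}.$$
By the assumptions, $r\ge1$ and $r\ge c\min\{d,\sigma^2k^2/(n\log^2k)\}$.

*The reduction.* Divide the vertices into a left half and a right half. Draw independent uniform vectors $U_i,U_j'\in\{\pm1\}^r$ for the left and right vertices. By Hoeffding's inequality, with probability $1-o(1)$,
$$|\langle U_i,U'_j\rangle|\le4\sqrt{r\log N}\qquad\text{for all } i,j.$$
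If this fails, declare the null. Otherwise apply Lemma A.1 to each left–right pair, with mean $\mu\langle U_i,U_j'\rangle/\sqrt r$.

Feed the resulting $m\times m$ matrix to Lemma A.2. Append $d-r$ independent Gaussian coordinates of variance 3, and then independent coordinates of variance 1 until the dimension is $p$. Run the estimator on these data.

*The planted distribution.* Let $I$ and $J$ be the left and right parts of the clique. Let $U_I$ and $U'_J$ be the matrices formed by the corresponding sign vectors, with zero rows elsewhere. Conditionally on these objects, the data are within $o(1)$ in total variation of a Gaussian sample with
$$B=\frac{\mu}{3\sqrt{nr}}\,U_IU_J'^{\,T}.$$

With probability $1-o(1)$ we have $|I|,|J|\ge\kappa/3$. Since $r\le c_1\kappa$, with the same probability the singular values of $U_I$ lie in $[\sqrt{|I|}/2,\,2\sqrt{|I|}]$, and similarly for $U'_J$. This is the standard bound for tall sub-Gaussian matrices [Vershynin (2012), Theorem 5.39]. On this event $B=\sum_{j=1}^rs_ju_jw_j^T$ has rank $r$, and its singular values satisfy
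$$\frac{\mu\kappa}{36\sqrt{nr}}\le s_j\le\frac{\mu\kappa}{\sqrt{nr}}\le1 .$$

On the plane spanned by $(u_j,0)$ and $(0,w_j)$, the covariance of $(\xi,\zeta)$ is
$$\begin{pmatrix}1&s_j\\ s_j&1+s_j^2\end{pmatrix}.$$
On the orthogonal complement of these planes it is the identity. Each block has determinant 1 and larger eigenvalue in $[1+s_j,3]$.

Thus $\mathcal S$ is spanned by the $r$ leading block eigenvectors and the $d-r$ coordinates of variance 3. It has at most $\kappa+d\le k$ nonzero rows. Moreover $\lambda_{d+1}=1$, and for small $c_1$,
$$\sigma_d^2\le\frac{3}{\min_js_j^2}\le\frac{3\cdot36^2\,nr}{\mu^2\kappa^2}\le\sigma^2 .$$
The distribution therefore belongs to $\mathcal G(\sigma^2,k)$.

*The test.* The left–right block of $\Pi$ is
$$P=\sum_{j=1}^r(4+s_j^2)^{-1/2}u_jw_j^T ,$$
and is supported on $I\times J$. The $u_j$ span the column space of $U_I$. So for $i\in I$, the squared norm of row $i$ of $P$ is at least
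$$\tfrac15\,U_i^T(U_I^TU_I)^{-1}U_i\ge\frac{r}{20\kappa}.$$
The same bound holds for the columns in $J$.

Let $\hat P$ be the corresponding block of the estimated projector. That block occurs twice in the projector, so $\|\hat P-P\|_F^2\le L(\tilde{\mathcal S})$. If $c$ is small, our supposition gives $L(\tilde{\mathcal S})\le r/2400$ with probability at least $3/4-o(1)$.

On that event, Lemma A.3 applies with $\alpha^2=\gamma^2=r/(20\kappa)$. The test with $\ell_1=\ell_2=\kappa/4$ then declares a clique. By (A.1), the two error probabilities sum to at most $1/4+o(1)$. This contradicts Hypothesis 1. ∎

### A.3. Proof of Theorem 3.3

Again pass to a subsequence on which the conclusion fails. Round $a$ down to a power of two, which affects only constants, and let $(h_{ij})$ be an $a\times a$ Hadamard matrix. Put
$$b=\lfloor k/2\rfloor,\qquad Q=\Big\lfloor\frac{d}{2a}\Big\rfloor,\qquad \kappa=a+ab,\qquad N=\kappa Q,\qquad \mu=\frac{c_0}{\sqrt{\log N}}.$$
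Then $aQ\ge d/4$, $N\le d^2$ and $Q\ge\kappa^{1+\delta}/4$. Hence Hypothesis 2 covers $\kappa$ parts of size $Q$. Define $\theta>0$ by $2(1+\theta)/\theta^2=\sigma^2$.

*A prior on $\mathcal G^*(\sigma^2,k)$.* Call the first $d$ coordinates left and the others right. We construct $Q$ groups.

Fix $a$ disjoint left cells, each of size $2Q$. Every group receives one coordinate from each cell, by independent uniformly random injections. Let $x_{\ell i}$ be the coordinate of group $\ell$ in cell $i$, and set
$$u_{\ell j}=a^{-1/2}\sum_{i=1}^ah_{ij}\,e_{x_{\ell i}},\qquad j\in[a].$$

For each pair $(\ell,j)$, reserve $b$ right cells of size $Q$. All these cells are disjoint, and $p\ge d^3$ leaves enough room for them. Choose one uniform coordinate from each cell, and let $w_{\ell j}$ be the normalized indicator of the $b$ chosen coordinates.

The families $\{u_{\ell j}\}$ and $\{w_{\ell j}\}$ are orthonormal. Define
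$$M=\mu\sqrt{ab}\,\sum_{\ell,j}u_{\ell j}w_{\ell j}^T,\qquad s=\frac{\mu\sqrt{ab}}{3\sqrt n}.$$
The nonzero entries of $M$ are $\pm\mu$. Let $X=(\sqrt{1+\theta}\,\xi,\ \zeta)$, where $(\xi,\zeta)$ has the law in Lemma A.2.

On the plane of $u_{\ell j}$ and $w_{\ell j}$, the covariance of $X$ is
$$\begin{pmatrix}1+\theta&\omega\\ \omega&1+s^2\end{pmatrix},\qquad \omega=s\sqrt{1+\theta}.$$
It equals $1+\theta$ on the unused left coordinates and 1 on the remaining right directions. Because $n\ge\sigma^2ak$, we have $\omega/\theta=s\sigma/\sqrt2\le1/4$, and hence $s^2\le\theta/16$.

The block has determinant $1+\theta$. Its eigenvalues therefore satisfy
$$1+\theta\le\lambda_+\le2(1+\theta),\qquad \lambda_-=(1+\theta)/\lambda_+\le1 .$$
It follows that $g\ge\theta$, $\lambda_{d+1}=1$ and $\sigma_d^2\le\sigma^2$. Also $\lambda_1/g\le2(1+1/\theta)\le2(1+\sigma)\le n$, as claimed in Section 3.5.

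An orthonormal basis of $\mathcal S$ consists of the unused left coordinate vectors and the $aQ$ leading block eigenvectors. Each has at most $a+b\le k$ nonzero entries. So the law belongs to $\mathcal G^*(\sigma^2,k)$.

The left–right block of $\Pi$ is $\beta\sum_{\ell,j}u_{\ell j}w_{\ell j}^T$, where
$$\beta^2=\frac{\omega^2}{(\theta-s^2)^2+4\omega^2}\ge\frac{s^2\sigma^2}{4}.$$
Consequently,
$$\beta^2aQ\ge c\,\frac{\sigma^2dka}{n\log d}. \tag{A.2}$$

*The reduction.* Choose $\ell\in[Q]$ uniformly, and sample all groups other than $\ell$ from the prior. Each left cell then has $Q+1$ unused coordinates. Choose $Q$ of them uniformly, and identify them with one part of the input graph. This uses $a$ parts. Identify the other $ab$ parts with the right cells of group $\ell$.

For a left vertex in cell $i$ and a right vertex in a cell reserved for $(\ell,j)$, apply Lemma A.1 with mean $\mu h_{ij}$. Fill the remaining entries of the columns of group $\ell$ with standard normal noise. In all other columns the mean $M$ is known, so they can be generated directly. Apply Lemma A.2, rescale the left coordinates by $\sqrt{1+\theta}$, and run the estimator.

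In the planted case, the clique supplies the coordinates of group $\ell$, with exactly the conditional law required by the prior. Up to total variation $o(1)$, the covariance matrix and the data thus follow the prior model, and $\ell$ is independent of both.

*The test.* By (A.2) and our supposition, if $c$ is small then $L(\tilde{\mathcal S})\le\beta^2aQ/4000$ with probability at least $3/4-o(1)$. On this event, at most $Q/100$ groups have squared error above $\beta^2a/40$ in their columns of the left–right block. Hence group $\ell$ has squared error at most $\beta^2a/40$ with probability at least $0.74-o(1)$.

Restrict the true and estimated left–right blocks to the vertices of the input graph. The true matrix is supported on the $a\times ab$ planted biclique. Its nonzero rows have squared norm $\beta^2$, and its nonzero columns have squared norm $\beta^2/b$.

Lemma A.3 applies, so the test with $\ell_1=a/2$ and $\ell_2=ab/2$ declares a clique. Since $a/\log N\to\infty$, the bound (A.1) tends to zero. The error probabilities sum to at most $0.26+o(1)$, contradicting Hypothesis 2.

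*The spiked case.* Replace every eigenvalue $\lambda_-$ by 1. The new covariance is spiked, with the same principal subspace and the same $\sigma_d^2$. From $(\lambda_+-1-\theta)(\lambda_+-1-s^2)=\omega^2$ we obtain
$$1-\lambda_-=\frac{\lambda_+-1-\theta}{\lambda_+}\le\frac{2s^2}{\theta}\le\frac18 .$$
The Kullback–Leibler divergence between the two $n$-sample laws is therefore at most
$$Cnd\,s^4/\theta^2\le C\sigma^2dk^4/n .$$
If this tends to zero, the preceding argument applies to any estimator that succeeds on spiked laws. ∎

## Appendix B. Upper bound proofs

Write $W=S-\Sigma$, $W'=S'-\Sigma$ and $\tau=\sqrt{\log p/n}$. Constants in this appendix may depend on $A$.

### B.1. Concentration

**Lemma B.1.** *If $n\ge C(d+\log p)$, then with probability at least $1-p^{-A}/4$,*
$$|v^TWv|\le C\sqrt{(d+\log p)/n}\;\,v^T\Sigma v\qquad\text{for all }v\in\mathcal S, \tag{B.1}$$
$$\|\Pi^\perp WV\|_{2,\infty}\le C\sqrt{\lambda_1\lambda_{d+1}(d+\log p)/n}, \tag{B.2}$$
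$$\|\Pi^\perp W\Pi^\perp\|_\infty\le C\lambda_{d+1}\tau,\qquad \|\Pi^\perp W\Pi\|_\infty\le C\sqrt{\lambda_1\lambda_{d+1}}\;\tau. \tag{B.3}$$
*The same holds for $W'$.*

*Proof.* For fixed vectors $v,v'$,
$$\|\langle X_1,v\rangle\langle X_1,v'\rangle\|_{\psi_1}\le4\|\Sigma^{1/2}v\|_2\|\Sigma^{1/2}v'\|_2. \tag{B.4}$$
By Bernstein's inequality, for $1\le x\le n$,
$$|v^TWv'|\le C\|\Sigma^{1/2}v\|_2\|\Sigma^{1/2}v'\|_2\sqrt{x/n}$$
except with probability $2e^{-x}$.

A union bound over $p^2$ entries gives (B.3). For (B.2), take a union bound over the $p$ rows and a $1/2$-net of the unit sphere in $\mathcal S$, of size $5^d$. For (B.1), use a $1/4$-net of size $9^d$ in the norm $\|\Sigma^{1/2}\cdot\|_2$ on $\mathcal S$. ∎

### B.2. Curvature

Let $\mathcal F=\{H:0\preceq H\preceq I,\ \operatorname{tr}H=d\}$. Every candidate lies in $\mathcal F$, since $\tilde{\mathbb E}H=\tilde{\mathbb E}H^2$ and $I-\tilde{\mathbb E}H=\tilde{\mathbb E}(I-H)^2$.

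For a numerical matrix $H\in\mathcal F$, define
$$t(H)=\operatorname{tr}(\Pi^\perp H),\qquad \mathcal E(H)=\langle\Sigma,\Pi-H\rangle,$$
$$\mathcal R_W(H)=2\langle W,\Pi^\perp H\Pi\rangle+\langle W,\Pi^\perp H\Pi^\perp\rangle .$$
The first inequality below is the curvature lemma of Vu and Lei, extended to $\mathcal F$ by Vu, Cho, Lei and Rohe (2013).

**Lemma B.2.** *Every $H\in\mathcal F$ satisfies $\mathcal E(H)\ge g\,t(H)$. If (B.1) holds and $n\ge C(1+\sigma_d^2)(d+\log p)$, then also*
$$\big|\langle S,\Pi-H\rangle-\mathcal E(H)+\mathcal R_W(H)\big|\le\mathcal E(H)/4. \tag{B.5}$$

*Proof.* The matrices $D=\Pi(I-H)\Pi$ and $\Pi^\perp H\Pi^\perp$ are positive semidefinite, and each has trace $t=t(H)$. Hence
$$\mathcal E(H)=\langle\Sigma,D\rangle-\langle\Sigma,\Pi^\perp H\Pi^\perp\rangle\ge\langle\Sigma,D\rangle-\lambda_{d+1}t\ge gt .$$
It follows that
$$\langle\Sigma,D\rangle\le(1+\lambda_{d+1}/g)\,\mathcal E(H)\le(1+\sigma_d)\,\mathcal E(H).$$
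The left side of (B.5) equals $|\langle W,D\rangle|$. By (B.1), it is at most $C\sqrt{(d+\log p)/n}\,\langle\Sigma,D\rangle$, and hence at most $\mathcal E(H)/4$. ∎

If $\Pi$ solves one of the systems, then evaluation at that solution is a pseudo-expectation. The candidate $\bar H=\tilde{\mathbb E}H$ for that system therefore has $\langle S,\Pi-\bar H\rangle\le0$, and (B.5) gives
$$\tfrac34\,\mathcal E(\bar H)\le\mathcal R_W(\bar H). \tag{B.6}$$

### B.3. Proof of Theorem 3.2

We work on the event of Lemma B.1 for both $W$ and $W'$. Pseudo-expectations obey the Cauchy–Schwarz inequality for vectors of polynomials of degree at most two. We write $\equiv$ for equality modulo the constraints. Every such equality below is used within degree four.

*The entry relaxation.* Let $\bar H$ be the candidate for $(\mathrm E_j)$ with $j=\|\Pi\|_0$, and put $t=t(\bar H)$. Set $y_{il}=1$ if $\Pi_{il}\ne0$, and $y_{il}=z_{il}$ otherwise. Then
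$$H_{il}-\Pi_{il}\equiv y_{il}(H_{il}-\Pi_{il}),\qquad \sum_{i,l}\tilde{\mathbb E}y_{il}^2\le2j,\qquad \tilde{\mathbb E}\|H-\Pi\|_F^2=2t .$$
With $\tilde W=W-\Pi W\Pi$, we have $\mathcal R_W(\bar H)=\tilde{\mathbb E}\langle\tilde W,H-\Pi\rangle$. Cauchy–Schwarz and (B.3) give
$$\mathcal R_W(\bar H)\le\|\tilde W\|_\infty\sqrt{2j}\sqrt{2t}\le C\tau\sqrt{\lambda_1\lambda_{d+1}\,j\,t}.$$
Combining this with (B.6) and $t\le\mathcal E(\bar H)/g$ yields
$$\mathcal E(\bar H)/g\le C\sigma_d^2\,\|\Pi\|_0\,\tau^2. \tag{B.7}$$

*The row relaxation.* Let $K$ be the set of nonzero rows of $V$. We may assume $|K|=k$. Let $\bar H$ now be the candidate for $(\mathrm R_k)$, and again put $t=t(\bar H)$. Set $y_i=1$ for $i\in K$, and $y_i=z_i$ otherwise.

Consider the matrix of linear forms $F=\Pi^\perp H$. Outside $K$ its rows are those of $H$. Therefore
$$y_iF_{il}\equiv F_{il},\qquad FF^T\equiv\Pi^\perp H\Pi^\perp,\qquad \tilde{\mathbb E}\|F\|_F^2=t .$$
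For any polynomial $f$ of degree at most one, $\tilde{\mathbb E}[z_if^2]=\tilde{\mathbb E}(z_if)^2\ge0$. Since $\sum_iy_i\equiv2k-\sum_{i\in K}z_i$, this implies
$$\sum_i\tilde{\mathbb E}[y_if^2]\le2k\,\tilde{\mathbb E}f^2. \tag{B.8}$$

For the cross term, let $r_i$ be row $i$ of $\Pi^\perp WV$. The difference $\|F\|_F^2-\|FV\|_F^2$ is a sum of squares, so $\tilde{\mathbb E}\|FV\|_F^2\le t$. Cauchy–Schwarz and (B.8) with $f=1$ give
$$\langle W,\Pi^\perp\bar H\Pi\rangle=\tilde{\mathbb E}\sum_i\langle y_ir_i,(FV)_{i*}\rangle\le\sqrt{2kt}\;\|\Pi^\perp WV\|_{2,\infty}.$$

For the quadratic term, note that
$$\big|\tilde{\mathbb E}[F_{il}F_{jl}]\big|=\big|\tilde{\mathbb E}[(y_jF_{il})(y_iF_{jl})]\big|\le\tfrac12\tilde{\mathbb E}\big[y_jF_{il}^2+y_iF_{jl}^2\big].$$
Sum over $i,j,l$ and apply (B.8). The absolute values of the entries of $\Pi^\perp\bar H\Pi^\perp$ then sum to at most $2kt$. Hence
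$$\langle W,\Pi^\perp\bar H\Pi^\perp\rangle\le2kt\,\|\Pi^\perp W\Pi^\perp\|_\infty .$$

Substituting (B.2) and (B.3) into (B.6), we obtain
$$\tfrac34\mathcal E(\bar H)\le C\sqrt{\frac{\lambda_1\lambda_{d+1}\,k\,(d+\log p)\,t}{n}}+Ck\lambda_{d+1}\tau\,t .$$
Under the condition in part (b), the last term is at most $gt/4\le\mathcal E(\bar H)/4$. Therefore
$$\mathcal E(\bar H)/g\le C\sigma_d^2\,k\,(d+\log p)/n. \tag{B.9}$$

*Selection.* Condition on the first half of the sample. This fixes at most $2p^2$ candidates. For any one of them, say $H$, with $t=t(H)$,
$$\|\Pi^\perp H\Pi\|_F^2\le\operatorname{tr}(\Pi^\perp H^2)\le t .$$
Since $\Pi^\perp H\Pi$ has rank at most $d$,
$$\|\Pi^\perp H\Pi\|_*\le\sqrt{dt},\qquad \|\Pi^\perp H\Pi^\perp\|_*=t .$$

Expand these two matrices in singular vectors and apply (B.4). This shows that $\mathcal R_{W'}(H)$ is an average of centered i.i.d. variables with $\psi_1$ norm at most $C(\sqrt{\lambda_1\lambda_{d+1}dt}+\lambda_{d+1}t)$.

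By Bernstein's inequality, with probability at least $1-p^{-A}/2$, every candidate satisfies
$$|\mathcal R_{W'}(H)|\le C\tau\big(\sqrt{\lambda_1\lambda_{d+1}dt}+\lambda_{d+1}t\big)\le\tfrac14\mathcal E(H)+\eta,\qquad \eta=Cg\sigma_d^2\,d\,\tau^2 .$$
The second inequality uses $t\le\mathcal E(H)/g$ and $n\ge C\sigma_d^2\log p$. By (B.5) for $S'$,
$$\tfrac12\mathcal E(H)-\eta\le\langle S',\Pi-H\rangle\le\tfrac32\mathcal E(H)+\eta .$$
The selected candidate minimizes the middle expression, so
$$\mathcal E(\hat H)\le3\min_H\mathcal E(H)+4\eta. \tag{B.10}$$

*Rounding.* The projector $\hat\Pi$ is a nearest rank-$d$ projector to $\hat H$ in Frobenius norm. Also $\|\hat H-\Pi\|_F^2\le2t(\hat H)$. Therefore
$$L(\hat{\mathcal S})\le2\|\hat H-\Pi\|_F^2\le4\,\mathcal E(\hat H)/g .$$
Since $\|\Pi\|_0\ge d$ and $k\ge d$, the term $\eta/g$ is dominated by the right sides of both (B.7) and (B.9). Combining each of them with (B.10) proves (a) and (b). ∎

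## Appendix C. Additional proofs

**Proof of Proposition 3.1.** Let $J_0$ be the union of $[d]$ and the row support of $V$, so that $|J_0|\le2k$. Arguing as in Lemma B.1, with the required probability,
$$\max_i|W_{ii}|\le C_0\tau,\qquad \|W_{J_0J_0}\|_{\rm op}\le C\sqrt{(k+\log p)/n}.$$
Put $J=[d]\cup\{i:S_{ii}>1+C_0\tau\}$. Then $J\subseteq J_0$. Let $\hat\Pi$ project onto the leading $d$ eigenvectors of $S_{JJ}$.

Let $\Pi_J$ be a rank-$d$ projector supported on $J$ whose range contains the columns of $V$ restricted to $J$. Then
$$\mathcal E(\Pi_J)=\sum_{i\notin J}(\Sigma_{ii}-1)\le2C_0k\tau .$$
Optimality of $\hat\Pi$ gives
$$\mathcal E(\hat\Pi)\le\mathcal E(\Pi_J)+\|W_{J_0J_0}\|_{\rm op}\sqrt{2d}\;\|\hat\Pi-\Pi_J\|_F .$$
By the first part of Lemma B.2, the last norm is at most $\sqrt{2\mathcal E(\hat\Pi)/g}+\sqrt{2\mathcal E(\Pi_J)/g}$. Hence
$$\mathcal E(\hat\Pi)\le Ck\tau+\frac{Cd(k+\log p)}{ng}.$$
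Divide by $g$ and use $1/g\le\sigma_d$. ∎

**Proof of Proposition 3.2.** Cover the possible supports and values of a sparse basis. This gives an $n^{-2}$-net of the $k$-column sparse projectors, in Frobenius norm, of cardinality at most $e^x$ with $x=Cdk\log(pn)$. Select the element of the net that maximizes $\langle S',\cdot\rangle$.

For a fixed $H$, the quantity $\mathcal R_{W'}(H)$ is a centered average of Gaussian quadratic forms with matrix $\Sigma^{1/2}(H-\Pi H\Pi)\Sigma^{1/2}$. The squared Frobenius norm of this matrix is at most $3\lambda_1\lambda_{d+1}t(H)$. Bernstein's inequality gives, uniformly over the net and with the required probability,
$$|\mathcal R_{W'}(H)|\le C\sqrt{\lambda_1\lambda_{d+1}\,t(H)\,x/n}\le\tfrac14\mathcal E(H)+Cg\sigma_d^2x/n .$$
Thus (B.10) holds with $\eta=Cg\sigma_d^2x/n$. The net point nearest to $\Pi$ has $\mathcal E\le\lambda_1n^{-4}\le gn^{-3}$. Dividing by $g$ completes the proof. ∎
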